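\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Han}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Mcg}{Mcg}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\id}{id}

\begin{document}
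\title{Dehn functions of handlebody groups: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give elementary proofs of two theorems of Hamenst\"adt and Hensel:
  handlebody groups of genus at least $3$ have exponential Dehn
  function, and the handlebody group of genus $2$ is cocompactly
  cubulated. We identify the latter group as the semidirect product of
  the right-angled Artin group on the Farey graph with $\GL_2(\ZZ)$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Han_g$ be the mapping class group of a handlebody of genus $g$,
and let $\Han_{g,1}$ be the version with a marked point on the
boundary. These groups embed in surface mapping class groups, whose
Dehn functions are quadratic \cite{Mosher}. They also map onto
$\Out(F_g)$, whose Dehn function is exponential for $g\geq 3$
\cite{BV1,HV,HM}. Hamenst\"adt and Hensel \cite{HH} determined which of
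the two behaviours occurs. The purpose of this article is to give
simpler proofs of both of their main theorems. The first is the
following.

\begin{theorem}[Hamenst\"adt--Hensel]\label{thm:dehn}
  For every $g\geq 3$, both $\Han_g$ and $\Han_{g,1}$ have exponential
  Dehn function.
\end{theorem}

The proof in \cite{HH} takes both estimates from other work. For the
lower bound it lifts certain loops from $\Aut(F_3)$. Bridson and
Vogtmann \cite{BV1} deduced that these loops have exponential area from
the work of Epstein and Thurston on $\SL_3(\ZZ)$ \cite{ECHLPT}, and the
Lipschitz retractions of Handel and Mosher \cite{HM} carry this over to
higher genus. The upper bound is proved in \cite{HHiso}. It uses
splitting sequences of racks, the Masur--Minsky theory of multicurve
stabilizers \cite{MM}, and automaticity of mapping class groups
\cite{Mosher}.

We prove both estimates directly, using none of these results. For the
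lower bound we map the group to $\ZZ^2$ so that relators enclose
bounded signed area, while the Bridson--Vogtmann loops enclose
parallelograms of exponential area. This takes one counting argument
(Lemma~\ref{lem:count}), which is the same in every genus. For the
upper bound we contract a loop of cut systems by surgery, and then use
a greedy spanning forest to turn cut systems back into group elements.

\smallskip
The second theorem of \cite{HH} says that $\Han_2$ acts properly and
cocompactly on a $\mathrm{CAT}(0)$ cube complex. We obtain it by
computing the group. Let $\cF$ be the Farey graph, and let $A(\cF)$ be
its right-angled Artin group: there is a generator for each vertex, and
adjacent generators commute.

\begin{theorem}\label{thm:two}
  There is an isomorphism $\Han_2\cong A(\cF)\rtimes\GL_2(\ZZ)$, where
  $\GL_2(\ZZ)$ permutes the generators by its usual action on $\cF$.
  This group acts properly and cocompactly on a $3$--dimensional
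  $\mathrm{CAT}(0)$ cube complex.
\end{theorem}

As explained in \cite{HH}, such an action implies that $\Han_2$ is
biautomatic, has quadratic Dehn function, and has the Haagerup
property. Our proof dispenses with the uniqueness of waves, the
projection maps and the dual systems of \cite{HH}. The only surgery
lemma it needs is the one that also gives the upper bound in
Theorem~\ref{thm:dehn}.

\smallskip
Several ingredients are borrowed. The loops are those of \cite{BV1},
and realizing them by handle slides on an interval bundle is the idea
of \cite{HH}. We only move the feet of the handle, which makes the
required relation evident. Bounding area from below by a signed area is
the classical method for Sol and Heisenberg groups (see \cite{ECHLPT}),
and covers belonging to free factors are used in \cite{HM,BV2}. Surgery
along waves is classical as well \cite{Masur,McC}. The plan of filling
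loops by surgery, with cell decompositions as a model for the group,
follows \cite{HV,HHiso}. Cutting a surface by means of a dual spanning
tree is familiar from computational topology \cite{Eppstein}. Finally,
the tree in Section~\ref{sec:two} is due to McCullough, who used it to
write $\Han_2$ as an amalgam (\cite{McC}, see also \cite{CM}). The
isomorphism in Theorem~\ref{thm:two} comes from the same action. We do
not know an earlier statement of it.

\smallskip
The lower bound occupies Section~\ref{sec:lower}, which can be read
independently of the later sections. Section~\ref{sec:waves} contains
the surgery lemma. From it we derive the upper bound in
Section~\ref{sec:upper} and Theorem~\ref{thm:two} in
Section~\ref{sec:two}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Handlebody groups}
Throughout, $V$ is a handlebody of genus $g\geq2$ with boundary
$\Sigma$, and $p\in\Sigma$. We write $M$ for either $\Mcg(\Sigma)$ or
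$\Mcg(\Sigma,p)$, and $G<M$ for the subgroup of classes which extend to
$V$. Thus $G$ is $\Han_g$ or $\Han_{g,1}$. In the marked case, curves
and graphs on $\Sigma$ avoid $p$, and isotopies fix $p$. In both cases
$G$ acts on $\pi_1(V)$ by outer automorphisms. The group $\Han_g$ is
finitely presented \cite{McC,Wajnryb}. So is $\Han_{g,1}$, which by the
Birman exact sequence maps onto $\Han_g$ with kernel $\pi_1(\Sigma)$.

A \emph{meridian} is an essential simple closed curve on $\Sigma$ which
bounds a disk in $V$. By Dehn's lemma it is enough that the curve be
null-homotopic in $V$. A \emph{cut system} consists of $g$ disjoint
meridians whose union does not separate $\Sigma$, or equivalently,
whose classes in $H_1(\Sigma;\ZZ/2)$ are independent.

\begin{lemma}\label{lem:extend}
  An element of $M$ which maps some cut system to a cut system belongs
  to $G$.
\end{lemma}
\begin{proof}
  A cut system bounds disjoint disks which cut $V$ into a ball. Extend
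  the map over the disks, and then over the ball.
\end{proof}

\subsection{Dehn functions}
Fix a finite presentation of $G$, and let $d$ be the left-invariant
word metric. The \emph{area} of a loop in the Cayley graph is the least
number of conjugates of relators and their inverses whose product is
freely equal to the word read along the loop. The \emph{Dehn function}
assigns to $n$ the largest area of a loop of length at most $n$. It is
\emph{exponential} if for large $n$ it lies between $\kappa_1^n$ and
$\kappa_2^n$, for some $\kappa_1,\kappa_2>1$. Each of the two bounds is
independent of the presentation.

\section{Exponential area in genus at least $3$}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
  If $g\geq3$, then $G$ has a finite presentation in which, for some
  $\varepsilon>0$ and all $n\geq1$, there is a loop of length $4n+4$
  and area at least $\varepsilon 2^n$.
\end{theorem}

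\subsection*{Constructing the loops}
Let $S$ be a torus with one boundary component, and let $D$ be a disk
in its interior with center $o$. Build $V$ from $S\times[0,1]$ by
attaching one handle with feet $D\times\{0\}$ and $D\times\{1\}$, and
$g-3$ handles with feet in $\partial S\times[0,1]$. Put $p$ on
$\partial S\times[0,1]$, away from the feet. An orientation preserving
homeomorphism of $S\times[0,1]$ which is the identity on
$\partial S\times[0,1]$ and on $D\times\{0,1\}$ extends by the identity
to $V$, and so defines an element of $G$.

Let $F=\pi_1(V,(o,\frac12))$. Let $a,b$ be a basis of the subgroup
$H=\pi_1(S\times\{\frac12\})$. Let $c$ be the loop which descends
vertically to $(o,0)$, runs through the first handle to $(o,1)$, and
descends to the basepoint. The other handles extend $a,b,c$ to a basis
$X_0$ of $F$. We write $[z]\in H_1(V)$ for the class of $z\in F$, and
we identify the span of $[a],[b]$ with $\ZZ^2$.

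Choose a homeomorphism $t$ of $S$ which is the identity on
$\partial S\cup D$ and acts on homology by
$T=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. A
suitable product of two Dehn twists will do. Put $\tau=t\times\id$.
Next, put $\alpha(y,s)=(\alpha_s(y),s)$, where $\alpha_s$ is an isotopy
of $S$ relative to $\partial S$ such that
\begin{enumerate}[i)]
\item $\alpha_s=\id$ for $s\geq\frac13$, and $\alpha_0$ is the identity
  on $D$;
\item as $s$ decreases, $\alpha_s(o)$ traverses $a$.
\end{enumerate}
Such an isotopy is obtained by dragging $D$ around $a$. Define $\beta$
in the same way from an isotopy with $\beta_s=\id$ for $s\leq\frac23$,
with $\beta_1$ the identity on $D$, and with $\beta_s(o)$ traversing
$b$ as $s$ decreases. Then $\tau_*$ preserves $H$, the automorphisms
$\alpha_*$ and $\beta_*$ fix $H$ pointwise, and
\begin{equation}\label{eq:action}
  \tau_*(c)=c,\qquad \alpha_*(c)=ac,\qquad \beta_*(c)=cb.
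\end{equation}
The map $\tau^n\alpha\tau^{-n}$ is supported in $S\times[0,\frac13]$,
and $\beta$ is supported in $S\times[\frac23,1]$. Hence they commute.
We include $\tau,\alpha,\beta$ among the generators of $G$ and obtain
loops
\[ \omega_n=\tau^n\alpha\tau^{-n}\,\beta\,
   \tau^n\alpha^{-1}\tau^{-n}\,\beta^{-1} \]
of length $4n+4$.

\subsection*{A vector attached to a free basis}
Let $X$ be any basis of $F$. Its Cayley tree $C_X$ has an edge from $z$
to $zx$ for all $z\in F$ and $x\in X$. The quotient
$\Gamma_X=H\backslash C_X$ has the cosets $Hz$ as vertices, and its
fundamental group is $H$. A maximal tree $\Lambda\subset\Gamma_X$
therefore omits exactly two edges $e_1,e_2$.

Let $\widetilde\Lambda\subset C_X$ be the lift of $\Lambda$ through
$1$. Its $H$--translates partition the vertex set $F$. Define
$f\colon F\to\ZZ^2$ to be equal to $[h]$ on $h\widetilde\Lambda$. Then
\[ f(hz)=[h]+f(z)\qquad\text{for } h\in H,\ z\in F. \]
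The function $f$ is constant along lifts of edges of $\Lambda$, and it
changes by a fixed vector $u_j$ along every lift of $e_j$. The vectors
$u_1,u_2$ are the classes of the free basis of $H$ determined by
$\Lambda$. Thus
\begin{equation}\label{eq:det}
  \det(u_1,u_2)=\pm1.
\end{equation}

Fix $w\in F$ and write it as a word in $X$. A path in $\Gamma_X$ which
spells this word is determined by the edge on which it reads any one
given letter. So only finitely many such paths cross $e_1$ or $e_2$.
Since the cosets $Hc^m$, $m\in\ZZ$, are distinct, it follows that
\begin{equation}\label{eq:stable}
  f(c^mw)=f(c^m)\qquad\text{if $|m|$ is large enough.}
\end{equation}
Taking $w=c$, we see that the vector
\[ q(X,\Lambda)=f(c^{-m})-f(c^m)\in\ZZ^2 \]
is the same for all large $m$.

\begin{lemma}\label{lem:count}
  Let $X'$ be a second basis, with a maximal tree
  $\Lambda'\subset\Gamma_{X'}$. Suppose that for some $w\in F$ the
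  elements $w^{-1}x'w$, $x'\in X'$, have total length at most $K$ as
  words in $X$. Then
  \[ q(X,\Lambda)-q(X',\Lambda')=n_1u_1+n_2u_2
     \qquad\text{with } |n_1|,|n_2|\leq K. \]
\end{lemma}
\begin{proof}
  Take $m$ large. Join $Hc^m$ to $Hc^{-m}$ by an embedded path in
  $\Lambda'$, and lift it to a path in $C_{X'}$ from $c^m$ to
  $hc^{-m}$, where $h\in H$. The function $f'$ belonging to
  $(X',\Lambda')$ is constant on the lift. Hence
  $[h]=-q(X',\Lambda')$.

  Replace each edge $(z,zx')$ of the lift by the path in $C_X$ from
  $zw$ to $zx'w$ which spells $w^{-1}x'w$. This gives a path from
  $c^mw$ to $hc^{-m}w$. By \eqref{eq:stable}, the total change of $f$
  along it is
  \[ [h]+f(c^{-m})-f(c^m)=q(X,\Lambda)-q(X',\Lambda'). \]
  It remains to see that its image in $\Gamma_X$ crosses $e_j$ at most
  $K$ times. Each crossing reads one of the at most $K$ letters of the
  words $w^{-1}x'w$. This letter and the edge $e_j$ determine $x'$ and
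  the coset $Hzw$. They therefore determine the edge of $\Gamma_{X'}$
  which was replaced, and an embedded path uses that edge at most once.
\end{proof}

Call $\varphi\in\Aut(F)$ \emph{triangular} if $\varphi(H)=H$ and
$\varphi(c)\in HcH$. Triangular automorphisms form a group, which
contains $\tau_*,\alpha_*,\beta_*$.

\begin{lemma}\label{lem:triangular}
  If $\varphi$ is triangular and $X=\varphi(X_0)$, then
  $q(X,\Lambda)=[\varphi(c)]-[c]$.
\end{lemma}
\begin{proof}
  Write $x=\varphi(c)=h_1ch_2$ with $h_1,h_2\in H$. The letters
  $\varphi(a),\varphi(b)$ generate $H$. They label two loops at the
  vertex $H$ of $\Gamma_X$, and these loops must be $e_1,e_2$. A
  reduced word in $X$ which begins with $x^{\pm1}$ has no nonempty
  prefix in $H$, so $f$ vanishes on it. Since $c=h_1^{-1}xh_2^{-1}$,
  this applies to $h_1c^m$ and to $h_2^{-1}c^{-m}$ for $m>0$. Thus
  $f(c^{-m})-f(c^m)=[h_2]+[h_1]$.
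\end{proof}

\subsection*{Completing the proof}
For each $\gamma\in G$ choose an automorphism $\varphi_\gamma$ of $F$
in the outer class induced by $\gamma$, triangular if possible. Choose
a maximal tree for the basis $\varphi_\gamma(X_0)$. Let $q(\gamma)$,
$u_1(\gamma)$ and $u_2(\gamma)$ be the resulting vectors.

For $\gamma,\eta\in G$, the basis $\varphi_{\gamma\eta}(X_0)$ is
conjugate to $\varphi_\gamma\varphi_\eta(X_0)$. The total length of the
latter with respect to $\varphi_\gamma(X_0)$ depends only on $\eta$. By
Lemma~\ref{lem:count}, the coordinates of $q(\gamma\eta)-q(\gamma)$ in
the basis $u_1(\gamma),u_2(\gamma)$ are thus bounded in terms of $\eta$
alone.

For a loop $\omega$ in the Cayley graph with vertices
$\gamma_0,\dots,\gamma_l=\gamma_0$, put
\[ \Omega(\omega)=\frac12\sum_{i=1}^l
   \det\bigl(q(\gamma_{i-1}),q(\gamma_i)\bigr). \]
This is the signed area of the polygon with vertices $q(\gamma_i)$, and
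it does not change if we subtract $q(\gamma_0)$ from all of them. By
the previous paragraph and \eqref{eq:det}, there is a constant $C>0$
such that $|\Omega|\leq C$ on every loop which reads a relator,
wherever that loop is based. Since $\Omega$ is a sum over edges in
which opposite edges cancel, every loop satisfies
\[ |\Omega(\omega)|\leq C\area(\omega). \]

Now start $\omega_n$ at the identity. By Lemma~\ref{lem:triangular} we
have $q(\gamma)=\gamma_*[c]-[c]$ at each of its vertices. By
\eqref{eq:action}, the letters $\tau^{\pm1}$ do not move $q$, and the
four other letters move it around the parallelogram
\[ 0,\qquad T^n[a],\qquad T^n[a]+[b],\qquad [b]. \]
Hence $\Omega(\omega_n)=\det(T^n[a],[b])\geq2^n$. This proves
Theorem~\ref{thm:lower}.\qed

\begin{remark}
  The argument applies unchanged to $\Aut(F_g)$ and $\Out(F_g)$ in
  place of $G$. It therefore also reproves the exponential lower bounds
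  of \cite{BV1,HM}.
\end{remark}

\section{Waves and cut systems}
\label{sec:waves}

Now let $g\geq2$. Fix a complete hyperbolic metric of finite area on
$\Sigma$, or on $\Sigma\setminus\{p\}$ in the marked case. We represent
isotopy classes of cut systems by geodesics. We write $\ell(Z)$ for
total length, and $i(Z,Z')$ for the number of transverse crossings. Two
cut systems are \emph{compatible} if $i(Z,Z')=0$; they may have curves
in common. Let $\cC$ be the simplicial complex whose simplices are the
sets of pairwise compatible cut systems. Fix a cut system $E$.

\begin{lemma}\label{lem:surgery}
  Let $\cZ$ be a finite set of cut systems, not all compatible with
  $E$. Then there are $Z\in\cZ$ and a cut system $Z'$ such that
  \begin{enumerate}[i)]
  \item every member of $\cZ$ which is compatible with $Z$, including
    $Z$ itself, is compatible with $Z'$;
  \item $i(Z',E)<i(Z,E)$ and $\ell(Z')\leq\ell(Z)+\ell(E)$.
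  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\widetilde\Sigma$ be the boundary of the universal cover of $V$.
  Every lift of a meridian to $\widetilde\Sigma$ is a closed curve. It
  separates $\widetilde\Sigma$, because it bounds a properly embedded
  disk in a simply connected manifold.

  Consider the arcs $\tilde w$, contained in lifts of curves of $E$,
  whose two endpoints are crossings with one and the same lift
  $\tilde z$ of a curve $z$ of some $Z\in\cZ$. Such arcs exist, since a
  closed curve which crosses $\tilde z$ does so at least twice. Up to
  deck transformations there are finitely many. Choose a shortest one,
  with its $\tilde z$, $z$ and $Z$.

  Let $\tilde y$ be a lift of a curve in a member of $\cZ$ compatible
  with $Z$. We claim that $\tilde y$ misses the interior of $\tilde w$.
  If $\tilde y=\tilde z$, this holds by minimality. Otherwise
  $\tilde y$ is disjoint from $\tilde z$, so both endpoints of
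  $\tilde w$ lie on the same side of $\tilde y$. If $\tilde w$ met
  $\tilde y$, it would cross it twice, again contradicting minimality.

  The image $w\subset E$ of $\tilde w$ is thus a \emph{wave}: an
  embedded arc with interior disjoint from $Z$ which meets $z$ from the
  same side at both ends. Its endpoints divide $z$ into arcs $z_1,z_2$.
  The simple closed curves $w\cup z_j$ lift to closed curves, so they
  are null-homotopic in $V$. Their classes in $H_1(\Sigma;\ZZ/2)$ add
  up to that of $z$. So one of them, say $w\cup z_1$, can replace $z$
  in $Z$ to give a cut system. Let $Z'$ be its geodesic representative.
  Then $\ell(Z')\leq\ell(Z)+\ell(E)$.

  A thin neighborhood of $z\cup w$ is a pair of pants with a boundary
  curve parallel to $w\cup z_1$. By the claim, this curve misses all
  members of $\cZ$ compatible with $Z$. It crosses $E$ once for each
  crossing in the interior of $z_1$, hence less often than $z$ does.
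  Since geodesics minimize crossings, the lemma follows.
\end{proof}

In the next statement, edges and triangles are allowed to be
degenerate.

\begin{corollary}\label{cor:contract}
  The complex $\cC$ is connected and simply connected. More precisely,
  consider an edge loop with vertices $Z_1,\dots,Z_m$, and put
  $I=\sum_j i(Z_j,E)$. This loop can be contracted across at most
  $2I+m$ triangles, whose vertices have length at most
  $\max_j\ell(Z_j)+(I+1)\ell(E)$.
\end{corollary}
\begin{proof}
  Applied repeatedly to a single cut system, Lemma~\ref{lem:surgery}
  gives a path to $E$. Given a loop, apply the lemma to its set of
  vertices, and replace one occurrence of $Z$ by $Z'$. This moves the
  loop across two triangles and decreases the sum of the intersection
  numbers with $E$. After at most $I$ steps all vertices are compatible
  with $E$, and $m$ more triangles cone the loop off to $E$.
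\end{proof}

\section{Filling graphs and the upper bound}
\label{sec:upper}

\begin{theorem}\label{thm:upper}
  For every $g\geq2$, the Dehn function of $G$ is at most exponential.
\end{theorem}

We want to transfer the fillings of Corollary~\ref{cor:contract} to
$G$. The obstacle is that cut systems have infinite stabilizers. To
overcome it we draw all curves of a filling on $\Sigma$ at once, and
complete each cut system to a cell decomposition inside the resulting
graph.

\subsection{From graphs to group elements}

\begin{definition}
  A finite graph in $\Sigma$ \emph{fills} if its complementary
  components are open disks. It is \emph{$k$--admissible} if it
  contains a cut system and has at most $k$ complementary components.
\end{definition}

Filling graphs are connected, and a connected graph which contains a
filling graph fills. Passing to a subgraph does not increase the number
of complementary components. So a graph which lies between two
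$k$--admissible graphs is $k$--admissible.

\begin{lemma}\label{lem:rho}
  For every $k$ there are a constant $C$ and a map $\rho$ from
  $k$--admissible filling graphs to $G$ with the following property. If
  $\gamma\in G$ and $\gamma(\Theta')$ is isotopic to a subgraph of
  $\Theta$, then $d(\rho(\Theta),\gamma\rho(\Theta'))\leq C$.
\end{lemma}
\begin{proof}
  Pruning hanging trees preserves admissibility, filling and
  inclusions. So it suffices to treat graphs without vertices of
  valence one. We regard them up to isotopy and ignore vertices of
  valence two. Then $\chi(\Theta)\geq2-2g-k$ bounds the number of
  edges. As $\Sigma$ is obtained from $\Theta$ by attaching disks,
  there are finitely many $M$--orbits of pairs consisting of such a
  graph and a cut system in it. By Lemma~\ref{lem:extend}, there are
  finitely many $G$--orbits of graphs. Their stabilizers are finite,
  since by the Alexander trick a homeomorphism preserving every
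  oriented edge is trivial in $M$.

  Choose orbit representatives $\Theta_1,\dots,\Theta_l$, and let
  $\rho(\Theta)\in G$ carry one of them to $\Theta$. In the situation
  of the lemma, $\rho(\Theta)^{-1}\gamma\rho(\Theta')$ carries some
  $\Theta_i$ to a subgraph of some $\Theta_j$. Only finitely many
  elements of $G$ do so.
\end{proof}

For the rest of this subsection, let $\Gamma$ be a filling graph with
$N$ edges. By a subgraph of $\Gamma$ we mean a union of closed edges.

\begin{lemma}\label{lem:complete}
  One can assign to each subgraph $A\subset\Gamma$ a filling subgraph
  $\widehat A\supset A$ with the same number of complementary
  components, so that $\widehat{A\cup e}\subset\widehat A\cup e$ for
  every edge $e$.
\end{lemma}
\begin{proof}
  Order the edges of $\Gamma$. Let $\Gamma^*_A$ be the dual graph of
  $\Gamma$ without the edges dual to those of $A$. Its components
  correspond to the components of $\Sigma\setminus A$. Select an edge
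  of $\Gamma^*_A$ if its endpoints are not joined by a (possibly empty)
  path of earlier edges of $\Gamma^*_A$. The selected edges form a
  spanning tree in each component, as in Kruskal's algorithm
  \cite{Kruskal}. Let $\widehat A$ be obtained from $\Gamma$ by
  deleting the open edges dual to the selected ones. Its complement
  consists of one open disk for each of these trees. If $e$ is added to
  $A$, then all selected edges other than the dual of $e$ remain
  selected. This is the asserted inclusion.
\end{proof}

Fix $k$, and say \emph{admissible} for $k$--admissible. Take $\rho$ and
$C$ from Lemma~\ref{lem:rho} for the value $k+1$, and put
$r(A)=\rho(\widehat A)$ for admissible $A\subset\Gamma$. If $A$ and
$A\cup e$ are admissible, then $\widehat A$ and $\widehat{A\cup e}$
both lie in the $(k+1)$--admissible filling graph $\widehat A\cup e$.
Hence
\begin{equation}\label{eq:lipschitz}
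  d\bigl(r(A),r(A\cup e)\bigr)\leq2C.
\end{equation}
The point is that $C$ does not depend on $\Gamma$.

Suppose that $A$, $A'$ and $A\cup A'$ are admissible. The \emph{walk}
from $A$ to $A'$ first adds the edges of $A'$ not in $A$, and then
removes the edges of $A$ not in $A'$, one at a time. We choose the
orders so that the walk from $A'$ to $A$ is its reverse. A walk has at
most $N$ steps, and all its terms are admissible.

Now let $A_1,\dots,A_m$ be a cyclic sequence of admissible subgraphs in
which consecutive terms have admissible union. Concatenate the walks
between them, apply $r$, and join successive points by geodesics in the
Cayley graph, chosen once for each unordered pair of points. We denote
the resulting loop by $L(A_1,\dots,A_m)$.

\begin{lemma}\label{lem:grid}
  If $U=A_1\cup\dots\cup A_m$ is admissible, then $L(A_1,\dots,A_m)$
  has area at most $C'mN^2$, where $C'$ does not depend on $\Gamma$.
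\end{lemma}
\begin{proof}
  Let $(B_i)$ be the concatenation of the walks, which has at most $mN$
  steps. Let $e_1,\dots,e_l$ be the edges of $U$. For $0\leq j\leq l$,
  the graph $B_i\cup e_1\cup\dots\cup e_j$ lies between $B_i$ and $U$,
  so it is admissible. These graphs form a cylindrical grid with at
  most $mN^2$ squares, whose first row is $(B_i)$ and whose last row is
  constant. By \eqref{eq:lipschitz}, each square gives a loop of length
  at most $8C$ in the Cayley graph. Let $C'$ bound the area of such
  loops.
\end{proof}

\subsection{Completing the proof}
Choose a simple closed geodesic $y$ such that $\mu=E\cup y$ fills. For
each generator or inverse generator $s$ of $G$, choose an edge path
$\pi_s$ in $\cC$ from $E$ to $s(E)$.

Consider a loop $\omega$ in the Cayley graph with vertices
$1=\gamma_0,\dots,\gamma_n=1$, where $\gamma_i=\gamma_{i-1}s_i$. All
constants below are independent of $\omega$. The paths
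$\gamma_{i-1}\pi_{s_i}$ form an edge loop $\lambda$ in $\cC$ of length
$O(n)$. Let $A_i$ be the union of the geodesic representatives of
$\gamma_i(E)$ and $\gamma_i(y)$, so that $A_n=A_0=\mu$. Two multicurves
without common components have a unique minimal position up to isotopy
\cite[Lemma~2.9]{FM}. Hence $A_i$ is isotopic to $\gamma_i(\mu)$.

Let $U_i$ be the union of $A_{i-1}$, $A_i$ and the cut systems on
$\gamma_{i-1}\pi_{s_i}$. The number of geodesics in $U_i$ and their
intersection numbers depend only on $s_i$. We can therefore fix
$k\geq3g+1$, independently of $\omega$, so that all $U_i$ are
$k$--admissible. The union of three pairwise compatible cut systems
consists of at most $3g$ disjoint curves, so it is $k$--admissible too.

\smallskip
Contract $\lambda$ as in Corollary~\ref{cor:contract}, across $J$
triangles. Let $\Gamma$ be the union of the $U_i$ and of all cut
systems occurring in this contraction. Each of these geodesics meets
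$\mu$, so $\Gamma$ is connected and fills. Let $N$ be its number of
edges. We claim that
\begin{equation}\label{eq:size}
  J,\ N\leq e^{O(n)}.
\end{equation}
Indeed, the generators have bi-Lipschitz representatives, so the
geodesics in the $U_i$ have length at most $e^{O(n)}$. Two simple
closed geodesics $z,z'$ cross $O(\ell(z)\ell(z'))$ times: they lie in a
fixed compact part of the surface, and there two sufficiently short
geodesic segments cross at most once. By Corollary~\ref{cor:contract},
both $J$ and the lengths of all geodesics in $\Gamma$ are therefore at
most $e^{O(n)}$. There are $O(J+n)$ such geodesics, and counting their
crossings gives the bound on $N$.

\smallskip
By Lemma~\ref{lem:grid}, each triangle of the contraction gives a loop
of area $O(N^2)$. Thus $L(\lambda)$ has area $O(JN^2)$. The loops
$L(\lambda)$ and $L(A_1,\dots,A_n)$ differ by the $n$ loops
\[ L(A_{i-1},\ \gamma_{i-1}\pi_{s_i},\ A_i), \]
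where a path stands for its sequence of vertices. The $i$--th sequence
has boundedly many terms, with union $U_i$. So each of these loops also
has area $O(N^2)$.

Finally, every term $A$ of the walk from $A_{i-1}$ to $A_i$ contains
$A_j$ for $j=i-1$ or $j=i$. By Lemma~\ref{lem:rho}, the point $r(A)$ is
within distance $C$ of $\gamma_j\rho(\mu)$, and hence within bounded
distance of $\gamma_i$. Joining these points to $\gamma_i$ shows that
$L(A_1,\dots,A_n)$ and $\omega$ differ by $O(nN)$ loops of bounded
length. Altogether,
\[ \area(\omega)=O\bigl((J+n)N^2\bigr). \]
By \eqref{eq:size} this proves Theorem~\ref{thm:upper}. Together with
Theorem~\ref{thm:lower}, it proves Theorem~\ref{thm:dehn}.\qed

\section{A cubical model for $\Han_2$}
\label{sec:two}

In this section $g=2$, and there is no marked point. We first split off
$\GL_2(\ZZ)$, then compute the remaining group from its action on a
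tree, and finally write down the cube complex.

\subsection{Vertical meridians}
A \emph{slope} is a primitive vector of $\ZZ^2$ up to sign. The Farey
graph $\cF$ has the slopes as vertices, and $r,s$ are adjacent if
$\det(r,s)=\pm1$. We recall three standard properties. An edge
$\{r,s\}$ lies in exactly two triangles, with third vertices $r+s$ and
$r-s$. The triangles at a given vertex form a chain in which
consecutive ones share an edge. The edges and triangles of $\cF$,
joined by inclusion, are the vertices of a tree $\cB$, the subdivided
dual tree.

Let $S$ be the torus $\RR^2/\ZZ^2$ with the origin replaced by its
circle of directions, and take $V=S\times[-1,1]$. A matrix
$P\in\GL_2(\ZZ)$ acts on $V$ by the orientation preserving map
\[ (x,t)\longmapsto(Px,\det(P)\,t), \]
which induces $P$ on $H_1(V)=\ZZ^2$. If $\cK$ denotes the kernel of the
action of $\Han_2$ on $H_1(V)$, we thus have
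\begin{equation}\label{eq:split}
  \Han_2=\cK\rtimes\GL_2(\ZZ).
\end{equation}

For a slope $r$, the segment from $0$ to $r$ defines a properly
embedded nonseparating arc in $S$. Its product with $[-1,1]$ is a disk.
Let $\delta_r$ be the boundary of this disk, and let $T_r\in\cK$ be the
Dehn twist about $\delta_r$. Then $P\delta_r=\delta_{Pr}$ and
$PT_rP^{-1}=T_{Pr}$. The arcs of two distinct slopes $r,s$ meet in
$|\det(r,s)|-1$ points. If $r,s$ are adjacent, their arcs cut $S$ into
a disk, so $\{\delta_r,\delta_s\}$ is a cut system. The curves
$\delta_{r+s}$ and $\delta_{r-s}$ lie in its complement and meet in two
points.

Any nonseparating meridian bounds a disk, and intersection with this
disk is a surjection $H_1(V)\to\ZZ$, whose sign depends on a choice of
side. The kernel is generated by a slope, which we call the slope of
the meridian. The meridian $\delta_r$ has slope $r$. Elements of $\cK$
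preserve slopes, and if they fix a nonseparating meridian, then they
preserve its sides.

\subsection{The tree of cut systems and triples}
A \emph{triple} is a pants decomposition of $\Sigma$ into three
nonseparating meridians. Both pairs of pants are then adjacent to all
three curves, and any two of the curves form a cut system. The group
$\Mcg(\Sigma)$ can carry any ordered triple to any other. By
Lemma~\ref{lem:extend}, $\Han_2$ is therefore transitive on ordered
triples. Let $\cT$ be the bipartite graph whose vertices are the cut
systems and the triples, joined by inclusion.

\begin{lemma}[McCullough \cite{McC}]\label{lem:tree}
  The graph $\cT$ is a tree.
\end{lemma}
\begin{proof}
  A multicurve on $\Sigma$ has at most three components. So the union
  of two or more distinct, pairwise compatible cut systems is a triple.
  Hence $\cC$ consists of one triangle for each triple, and no two of
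  these triangles share an edge. Collapsing each triangle to the tripod
  which joins its center to its vertices is a deformation retraction
  onto $\cT$. Now apply Corollary~\ref{cor:contract}.
\end{proof}

\begin{proposition}\label{prop:raag}
  The assignment $r\mapsto T_r$ defines an isomorphism
  $A(\cF)\to\cK$.
\end{proposition}
\begin{proof}
  The meridians $\delta_r$ embed $\cB$ in $\cT$ as a
  $\GL_2(\ZZ)$--invariant subtree. Since $\Han_2$ is transitive on the
  edges of $\cT$, it follows from \eqref{eq:split} that $\cK\cB=\cT$.
  Distinct vertices of $\cB$ have distinct sets of slopes, so they lie
  in distinct $\cK$--orbits. Thus $\cB$ maps isomorphically onto
  $\cK\backslash\cT$. By \cite[I.4.5, Theorem~10]{Serre}, this implies
  that $\cK$ is the amalgam of the stabilizers of the vertices of $\cB$
  along the stabilizers of its edges.

  An element of $\cK$ which fixes a vertex of $\cB$ fixes each of its
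  curves, together with their sides. Recall that the mapping classes
  with this property form a central extension of the pure mapping class
  group of the punctured complement, and that the kernel is free
  abelian on the twists about the curves \cite[Chapter~3]{FM}. The pure
  mapping class group of a three-punctured sphere is trivial. That of a
  four-punctured sphere is freely generated by the twists about two
  non-isotopic essential curves which meet twice
  \cite[Section~4.2]{FM}. As all $T_r$ lie in $\cK$, the stabilizers in
  $\cK$ of a triangle $\{r,s,t\}$ and of an edge $\{r,s\}$ of $\cF$ are
  \[ \langle T_r,T_s,T_t\rangle\cong\ZZ^3
     \quad\text{and}\quad
     \langle T_r,T_s\rangle\times\langle T_{r+s},T_{r-s}\rangle
     \cong\ZZ^2\times F_2. \]
  An edge of $\cB$ has the same stabilizer as its triple.

  Each vertex group is therefore the right-angled Artin group on a
  triangle of $\cF$ or on two adjacent triangles, and the amalgamations
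  identify generators with the same name. For a fixed $r$, the vertices
  of $\cB$ at which $T_r$ is listed as a generator are the triangles at
  $r$ and the edges of these triangles. They span a connected subgraph
  of $\cB$. So the amalgam has one generator for each slope, and its
  relations say exactly that adjacent generators commute.
\end{proof}

Together with \eqref{eq:split}, this gives the isomorphism in
Theorem~\ref{thm:two}.

\subsection{Cubical structure}
For an edge or triangle $\sigma$ of $\cF$, let
$\mathbb T^\sigma=(\RR/\ZZ)^\sigma$ be the torus with one coordinate
for each vertex of $\sigma$, with its standard one-vertex cube
structure. We build a locally finite cube complex $Y$ as follows. Take
a torus $\mathbb T^\Delta$ for each triangle $\Delta$. For each edge
$e=\Delta\cap\Delta'$, attach the two ends of $\mathbb T^e\times[0,1]$
to $\mathbb T^\Delta$ and $\mathbb T^{\Delta'}$ by the coordinate
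inclusions. The segments $\{0\}\times[0,1]$ form a copy of the tree
$\cB$ in $Y$. By van Kampen's theorem, and since the triangles at each
slope form a chain, we have $\pi_1(Y)=A(\cF)$.

The link of a vertex of $Y$ is an octahedron with a cone attached along
each of its three equatorial squares. The octahedron is flag, the
squares are full subcomplexes, and no two cone points are adjacent. So
the link is flag. By Gromov's criterion
\cite[Theorem~II.5.20]{BH}, the universal cover $\widetilde Y$ is a
$\mathrm{CAT}(0)$ cube complex.

Through its action on $\cF$, the group $\GL_2(\ZZ)$ acts on $Y$ by
permuting the pieces and their coordinates. This action preserves
$\cB$. It is transitive on the vertices of $Y$, and the vertex
stabilizers are finite, since they are the stabilizers of Farey
triangles. Fix a lift of $\cB$ to $\widetilde Y$. Each
$P\in\GL_2(\ZZ)$ has a unique lift preserving it, and this lift
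conjugates the deck transformation given by the generator $r$ to the
one given by $Pr$. We obtain an action of $A(\cF)\rtimes\GL_2(\ZZ)$ on
the locally finite complex $\widetilde Y$, with one orbit of vertices
and finite vertex stabilizers. Such an action is proper and cocompact,
and Theorem~\ref{thm:two} is proved.\qed

\begin{thebibliography}{99}

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of
  non-positive curvature}, Springer, 1999.

\bibitem{BV1} M.~R. Bridson and K.~Vogtmann, \emph{On the geometry of
  the automorphism group of a free group}, Bull. London Math. Soc.
  \textbf{27} (1995), 544--552.

\bibitem{BV2} M.~R. Bridson and K.~Vogtmann, \emph{The Dehn functions
  of $\Out(F_n)$ and $\Aut(F_n)$}, Ann. Inst. Fourier \textbf{62}
  (2012), 1811--1817.

\bibitem{CM} S.~Cho and D.~McCullough, \emph{The tree of knot tunnels},
  Geom. Topol. \textbf{13} (2009), 769--815.

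\bibitem{Eppstein} D.~Eppstein, \emph{Dynamic generators of
  topologically embedded graphs}, Proc. 14th ACM--SIAM Symposium on
  Discrete Algorithms (2003), 599--608.

\bibitem{ECHLPT} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F.
  Levy, M.~S. Paterson and W.~P. Thurston, \emph{Word processing in
  groups}, Jones and Bartlett, 1992.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class
  groups}, Princeton University Press, 2012.

\bibitem{HHiso} U.~Hamenst\"adt and S.~Hensel, \emph{Isoperimetric
  inequalities for the handlebody groups}, arXiv:1109.5255.

\bibitem{HH} U.~Hamenst\"adt and S.~Hensel, \emph{The geometry of the
  handlebody groups II: Dehn functions}, Michigan Math. J. \textbf{70}
  (2021), 23--53; arXiv:1804.11133.

\bibitem{HM} M.~Handel and L.~Mosher, \emph{Lipschitz retraction and
  distortion for subgroups of $\Out(F_n)$}, Geom. Topol. \textbf{17}
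  (2013), 1535--1579.

\bibitem{HV} A.~Hatcher and K.~Vogtmann, \emph{Isoperimetric
  inequalities for automorphism groups of free groups}, Pacific J.
  Math. \textbf{173} (1996), 425--441.

\bibitem{Kruskal} J.~B. Kruskal, \emph{On the shortest spanning subtree
  of a graph and the traveling salesman problem}, Proc. Amer. Math.
  Soc. \textbf{7} (1956), 48--50.

\bibitem{Masur} H.~Masur, \emph{Measured foliations and handlebodies},
  Ergodic Theory Dynam. Systems \textbf{6} (1986), 99--116.

\bibitem{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of
  curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10}
  (2000), 902--974.

\bibitem{McC} D.~McCullough, \emph{Virtually geometrically finite
  mapping class groups of $3$--manifolds}, J. Differential Geom.
  \textbf{33} (1991), 1--65.

\bibitem{Mosher} L.~Mosher, \emph{Mapping class groups are automatic},
  Ann. of Math. \textbf{142} (1995), 303--384.

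\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Wajnryb} B.~Wajnryb, \emph{Mapping class group of a
  handlebody}, Fund. Math. \textbf{158} (1998), 195--228.

\end{thebibliography}
\end{document}
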